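\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pr}{Proposition}

\begin{document}

\title[Slabs and the hyperplane inequality]{Slabs and the hyperplane inequality for measures in $\R^n,\ n\le 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koldobsky's inequality
$$\mu(K)\le \frac n{n-1}\max_{\xi\in S^{n-1}}\mu(K\cap\xi^\bot)\,\vol_n(K)^{1/n},$$
where $2\le n\le 4,$ $K$ is an origin-symmetric convex body in $\R^n$ and $\mu$ is a measure with continuous density. It rests on two classical facts: doubling the width of a central slab at most doubles the volume it cuts from $K$ (Brunn), and the area of a spherical zone is proportional to its height (Archimedes). One argument covers all three dimensions, with no Fourier transform, inversion formula or smoothing. It also gives the best constant and the accompanying stability theorem.
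\end{abstract}
\maketitle

\section{Introduction}

Bourgain \cite{Bo} asked whether the inequality
$$\vol_n(K)^{\frac{n-1}n}\le C\max_{\xi\in S^{n-1}}\vol_{n-1}(K\cap\xi^\bot)$$
holds for all origin-symmetric convex bodies $K\subset\R^n$ with $C$ independent of $K$ and $n.$ Klartag and Lehec \cite{KL} proved that it does. For $2\le n\le4$ the smallest admissible constant is
$$c_n=|B_2^n|^{\frac{n-1}n}\big/\,|B_2^{n-1}|,$$
where $|B_2^n|$ denotes the volume of the Euclidean unit ball; see \cite[Theorem 9.4.11]{G3}. These three numbers are less than $1,$ because
\begin{equation}\label{less1}
c_2^2=\frac\pi4,\qquad c_3^3=\frac{16}{9\pi},\qquad c_4^4=\frac{81\pi^2}{2048}.
\end{equation}
The low dimensions are special because of the Busemann-Petty problem \cite{BP}: among origin-symmetric convex bodies, smaller central hyperplane sections force smaller volume exactly when $n\le4.$ Its history is told in \cite{G3}, \cite{K1}.

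Koldobsky \cite{K2} extended the low-dimensional inequality to measures. Throughout, $f$ is a non-negative continuous function on $\R^n,$ and $\mu(K)$ and $\mu(K\cap\xi^\bot)$ are its integrals with respect to Lebesgue measure in $\R^n$ and in $\xi^\bot,$ respectively. We do not need $f$ to be even.

\begin{theorem}\label{main}
Let $2\le n\le4.$ Every origin-symmetric convex body $K$ in $\R^n$ satisfies
$$\mu(K)\le\frac n{n-1}\,c_n\max_{\xi\in S^{n-1}}\mu(K\cap\xi^\bot)\,\vol_n(K)^{1/n}.$$
\end{theorem}

By (\ref{less1}), this contains \cite[Theorem 1]{K2}. The version with the factor $c_n$ is also known, and its constant is optimal \cite{KM}. In \cite{K2} the inequality is derived from the following stability theorem. The case $\e=0$ is Zvavitch's extension \cite{Zv} of the affirmative answer to the Busemann-Petty problem.

\begin{theorem}\label{stab}
Let $2\le n\le4$ and $\e\ge0.$ If origin-symmetric convex bodies $K,L$ in $\R^n$ satisfy $\mu(K\cap\xi^\bot)\le\mu(L\cap\xi^\bot)+\e$ for all $\xi\in S^{n-1},$ then
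$$\mu(K)\le\mu(L)+\frac n{n-1}\,c_n\,\e\,\vol_n(K)^{1/n}.$$
\end{theorem}

The earlier proofs have two parts. The easy part, in its shortest form in \cite[Section 2]{K4}, treats intersection bodies in the sense of Lutwak \cite{L}. The hard part is the theorem of Gardner \cite{G2} and Zhang \cite{Z} that, for $n\le4,$ every origin-symmetric convex body is an intersection body. Gardner and Zhang use inversion formulas for the spherical Radon transform, and the unified proof in \cite{GKS} uses Fourier transforms of distributions. Barthe, Fradelizi and Maurey \cite{BFM} derived the formulas of \cite{GKS} in an elementary way. They average the parallel section function over the directions orthogonal to a fixed axis and then differentiate. These proofs work with smooth bodies, need an approximation step, and use different formulas for $n=3$ and $n=4.$ The recent solution of the generalized Busemann-Petty problem by Lin, Liu and Xiong \cite{LLX} contains another proof for $n=4,$ by Gaussian smoothing, Fourier inversion and weak compactness; for $n=3$ they rely on \cite{G2}.

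We replace the hard part by an observation about slabs. Take twice the indicator function of a thin central slab, and subtract the indicator function of the slab twice as wide. By Brunn's theorem, this function has non-negative integral over $K.$ Now average it, suitably, over slabs whose middle hyperplane contains a fixed line. By Archimedes' theorem, everything cancels outside a thin cylinder around the line. So the integral over $K$ measures the chord that $K$ cuts from this line, and this is all that the two theorems require.

Averaging around an axis is borrowed from \cite{BFM}, and recovering the radial function from nearby parallel chords also occurs in \cite{LLX}. The projection of the area measure of $S^2,$ used in Lemma \ref{arch}, is the classical tool for Tarski's plank problem in the disc; see \cite{G1}. Our deduction of the theorems from Proposition \ref{key} follows \cite{Zv} and \cite{K4}. The contribution of this note is the proof of that proposition.

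\section{Preliminaries}

Let $K$ be an origin-symmetric convex body in $\R^n,$ let $\|\cdot\|_K$ be the norm with unit ball $K,$ and let $\rho_K(\theta)=\|\theta\|_K^{-1},\ \theta\in S^{n-1},$ be the radial function. Integrals over spheres are taken with respect to surface measure (counting measure on $S^0$), so that $|S^{n-1}|=n|B_2^n|.$ In polar coordinates,
\begin{equation}\label{polar}
\begin{aligned}
\mu(K)&=\int_{S^{n-1}}\int_0^{\rho_K(\theta)}r^{n-1}f(r\theta)\,dr\,d\theta,\\
\mu(K\cap\xi^\bot)&=\int_{S^{n-1}\cap\xi^\bot}\int_0^{\rho_K(\theta)}r^{n-2}f(r\theta)\,dr\,d\theta.
\end{aligned}
\end{equation}

For $z\in\theta^\bot,$ let $\ell_\theta(z)$ be the length of the chord $K\cap(z+\R\theta).$ By the triangle inequality, $\|z+s\theta\|_K$ differs from $|s|/\rho_K(\theta)$ by at most $\|z\|_K.$ Hence
\begin{equation}\label{chord}
2\rho_K(\theta)(1-\|z\|_K)\le\ell_\theta(z)\le2\rho_K(\theta)(1+\|z\|_K).
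\end{equation}

We quote two classical theorems.

\smallskip
\noindent{\it Brunn's theorem} (see \cite[Chapter 2]{K1}). For each $\xi\in S^{n-1},$ the even function $A_\xi(s)=\vol_{n-1}(K\cap(\xi^\bot+s\xi))$ is non-increasing on $[0,\infty).$ Since the slab $|\langle\xi,y\rangle|\le s$ cuts the volume $2\int_0^sA_\xi$ from $K,$ it follows that
\begin{equation}\label{brunn}
\vol_n\{y\in K:|\langle\xi,y\rangle|\le2s\}\le2\vol_n\{y\in K:|\langle\xi,y\rangle|\le s\}.
\end{equation}

\noindent{\it Archimedes' theorem.} If $u$ is uniformly distributed on $S^2$ and $z\in\R^3,$ then $\langle u,z\rangle$ is uniformly distributed on $[-|z|_2,|z|_2].$

\smallskip
Finally, a {\it random orthonormal pair} $(\theta,\xi)$ consists of the first two columns of a Haar distributed orthogonal $n\times n$ matrix. By the invariance of Haar measure, each of the two vectors is uniform on $S^{n-1},$ and given either one, the other is uniform on the great subsphere orthogonal to it.

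\section{Slicing and stability}

Let $2\le n\le4.$ Take a random orthonormal pair $(\theta,\xi)$ in $\R^n$ and an independent uniform point $u\in S^2.$ Put $\lambda=(u_1^2+\dots+u_{n-1}^2)^{1/2},$ and for $t>0$ consider the random slab
$$\Sigma_t=\{y\in\R^n:\ \lambda\,|\langle\xi,y\rangle|\le t\}.$$

\begin{lemma}\label{arch}
For $y\in\R^n,$ let $z$ be the orthogonal projection of $y$ onto $\theta^\bot.$ Then
$$\Prob(y\in\Sigma_t\mid\theta)=\min(1,\,t/|z|_2).$$
\end{lemma}

\begin{proof}
Fix $\theta.$ Since $n-1\le3,$ we can identify $\theta^\bot$ with the span of the first $n-1$ coordinate vectors of $\R^3.$ The projection of $u$ onto this subspace is rotation invariant and has length $\lambda,$ so it is distributed as $\lambda\xi.$ Therefore $\langle\lambda\xi,y\rangle=\langle\lambda\xi,z\rangle$ is distributed as $\langle u,z\rangle,$ that is, uniformly on $[-|z|_2,|z|_2].$
\end{proof}

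\begin{pr}\label{key}
Let $K$ be an origin-symmetric convex body in $\R^n,$ $2\le n\le4,$ and let $g$ be a continuous real function on $S^{n-1}.$ If $\int_{S^{n-1}\cap\xi^\bot}g\le M$ for every $\xi\in S^{n-1},$ then
$$\int_{S^{n-1}}\rho_K\,g\le\frac M{|S^{n-2}|}\int_{S^{n-1}}\rho_K.$$
\end{pr}

\begin{proof}
Subtracting the constant $M/|S^{n-2}|$ from $g,$ we may assume that $M=0.$ The bounded random variable
$$W_t=2\vol_n(K\cap\Sigma_t)-\vol_n(K\cap\Sigma_{2t})$$
is non-negative by (\ref{brunn}), and it depends only on $\xi$ and $\lambda.$ Given $\xi$ and $\lambda,$ the vector $\theta$ is uniform on $S^{n-1}\cap\xi^\bot,$ where $g$ has non-positive mean. Thus
\begin{equation}\label{neg}
\Ex\,[\,g(\theta)\,W_t\,]\le0.
\end{equation}

Now condition on $\theta$ instead. The function
$$h(r)=2\min(1,1/r)-\min(1,2/r)$$
is positive for $0\le r<2$ and vanishes for $r\ge2.$ By Lemma \ref{arch} and Fubini's theorem,
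$$\Ex\,[W_t\mid\theta]=\int_{\theta^\bot}h(|z|_2/t)\,\ell_\theta(z)\,dz
=t^{n-1}\int_{\theta^\bot}h(|z|_2)\,\ell_\theta(tz)\,dz.$$
By (\ref{chord}), $\ell_\theta(tz)\to2\rho_K(\theta)$ as $t\to0,$ uniformly in $\theta$ and $|z|_2\le2.$ So, uniformly in $\theta,$
\begin{equation}\label{limit}
t^{1-n}\,\Ex\,[W_t\mid\theta]\longrightarrow\kappa\,\rho_K(\theta),\qquad\text{where }\ \kappa=2\int_{\R^{n-1}}h(|z|_2)\,dz>0.
\end{equation}
Dividing (\ref{neg}) by $t^{n-1}$ and letting $t\to0,$ we obtain $\Ex\,[\,g(\theta)\rho_K(\theta)\,]\le0.$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $M=\max_\xi\mu(K\cap\xi^\bot)$ and
$$g(\theta)=\int_0^{\rho_K(\theta)}r^{n-2}f(r\theta)\,dr.$$
By (\ref{polar}), $g$ satisfies the hypothesis of Proposition \ref{key}. Also $\mu(K)\le\int_{S^{n-1}}\rho_K\,g,$ because $r\le\rho_K(\theta)$ in the first formula of (\ref{polar}). The proposition, H\"older's inequality and the identity $\int_{S^{n-1}}\rho_K^n=n\vol_n(K)$ give
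\begin{equation}\label{holder}
\begin{aligned}
\int_{S^{n-1}}\rho_K\,g&\le\frac M{|S^{n-2}|}\,|S^{n-1}|^{\frac{n-1}n}\big(n\vol_n(K)\big)^{1/n}\\
&=\frac n{n-1}\,c_n\,M\,\vol_n(K)^{1/n}.
\end{aligned}
\end{equation}
This is the required bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stab}]
This time let $M=\e$ and
$$g(\theta)=\int_{\rho_L(\theta)}^{\rho_K(\theta)}r^{n-2}f(r\theta)\,dr.$$
Again (\ref{polar}) shows that Proposition \ref{key} applies, so (\ref{holder}) holds. Whichever of the two radii is larger,
$$\int_{\rho_L(\theta)}^{\rho_K(\theta)}\big(\rho_K(\theta)-r\big)\,r^{n-2}f(r\theta)\,dr\ge0.$$
Integration over the sphere turns this into $\mu(K)-\mu(L)\le\int_{S^{n-1}}\rho_K\,g.$
\end{proof}

The assumption $n\le4$ was needed only to place $\theta^\bot$ inside $\R^3$ in Lemma \ref{arch}. For $n\ge5$ no choice of $\lambda$ can make that lemma true. Otherwise Theorem \ref{stab} with $\e=0$ and $f\equiv1$ would follow, contradicting the negative answer to the Busemann-Petty problem.

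The argument also reproves the theorem of Gardner and Zhang. Indeed, (\ref{limit}) exhibits $\rho_K$ as a uniform limit of spherical Radon transforms of non-negative functions, namely of multiples of $\xi\mapsto\Ex\,[W_t\mid\xi].$ To compare with the earlier formulas, let $n=4,$ so that $\lambda=1.$ If $A_\xi$ is twice differentiable at zero, then $W_t=-2A_\xi''(0)\,t^3+o(t^3).$ Thus $W_t$ is a finite-difference substitute for the weight $-A_\xi''(0)$ of \cite{Z}, \cite{GKS} and \cite{BFM}. Unlike that weight, it exists for every convex body, and the factor $\lambda$ makes it work in dimensions two and three as well.

\end{document}
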